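\documentclass[a4paper,twoside,notitlepage,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{Deforming very compressed algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ra}{\longrightarrow}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\begin{abstract}
The ideals lying between two consecutive powers of a maximal ideal form the
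very compressed locus of the Hilbert scheme of $d$ points of $\Aff^n$.
Jelisiejew has asked whether this locus is an irreducible component for $n=3$
and $d=96$, and whether it is a component every time it is not smoothable. We
answer both questions in the negative. For $n=3$ the locus is neither smoothable
nor a component for all but $O(D^{7/9})$ of the lengths $d\le D$, and for every
$n\ge 3$ this happens for a positive proportion of all lengths. The deformations
are obtained from tangent vectors that factor through a small module.

We also show that the Gorenstein locus of the Hilbert scheme of $d$ points of
$\Aff^4$ is reducible for $d\ge138$, where the known bound was $140$.
\end{abstract}

\maketitle

The Hilbert scheme $\Hilb^d(\Aff^n)$ is reducible when $n\ge 3$ and $d$ is large.
Iarrobino (\cite{Ia72}) proved this by observing that every vector space between
$\m^{k+1}$ and $\m^k$ is an ideal, where $\m$ is the maximal ideal of a point.
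The ideals of colength $d$ so obtained make up the \emph{very compressed locus}
$V_{n,d}$, and for many $d$ its dimension exceeds the dimension $nd$ of the
smoothable component. This shows that there is another component, but it does not
say which. The obvious candidate is $V_{n,d}$ itself, and the aim of this article
is to show that very often, and in three variables almost always, it is the wrong
one.

There is a good deal of evidence on the side of the candidate. For $k=2$,
Iarrobino and Emsalem (\cite{IE}) and Shafarevich (\cite{Sh}) found many cases
where $V_{n,d}$ is a component; see \cite{Zh} for the case $n=5$. For $n=4$ and
$21\le d\le24$ it is a generically non-reduced component (cf.\
\cite[\S2.3]{Je}). For $n=3$, in characteristic zero, Douvropoulos, Jelisiejew,
N{\o}dland and Teitler (\cite{DJNT}) showed that $V_{3,d}$ lies in the smoothable
component for $d\le95$, whereas $V_{3,96}$ is too large to do so. Jelisiejew
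then asked whether $V_{3,96}$ is a component (\cite[Problem XIV]{Je}), and whether
for all $n$ and $d$ the locus $V_{n,d}$ either lies in the smoothable component
or is a component (\cite[Problem XV]{Je}). More recently, further large loci in
$\Hilb^d(\Aff^3)$ were found in \cite{GGGL}, where it is left open whether
Iarrobino's loci are components. Ercan (\cite{Er}) has shown that for
$96\le d\le105$ the smoothable members of $V_{3,d}$ form a divisor of the
smoothable component.

We prove that $V_{3,96}$ is not a component, and neither is Iarrobino's original
example $V_{3,102}$. These are instances of a general restriction. Write
$d=\binom{k+2}{3}+c$ with $0<c\le\binom{k+2}{2}$, and let $k\ge7$. Then $V_{3,d}$
can be a component only if
$$2\le 2c-\tbinom{k+1}{2}<k^{4/3}$$
(Theorem (\ref{three})). It follows that the alternative of Problem XV fails for
a set of lengths of density one. In $n$ variables it fails for a set of lower
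density at least $1-\sqrt{(n-3)/(n+1)}$ (Theorem (\ref{general})). All results
hold in every characteristic. We do not decide what happens inside the displayed
range, where the first lengths are $99$, $100$ and $101$. Nor do we treat the
other question in Problem XIV, which concerns a different locus, of length $78$.

To prove such statements it is not enough to exhibit a locus of larger dimension:
one has to move the \emph{general} very compressed ideal $I$ out of $V_{n,d}$. In
three variables there is no shortage of tangent vectors $I\to S/I$ of negative
degree, where $S$ is the polynomial ring. The difficulty is that they are subject
to a very large number of obstructions. We therefore look only at tangent vectors
that factor as $I\to K\to S/I$ with $K$ a small module. Such a vector can be
integrated as soon as a single class in $\Ext^1(K,K)$ vanishes, and the size of
that space depends on $K$ alone, while the supply of maps $I\to K$ and $K\to S/I$
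grows with $d$.

We fix notation in Section 1 and construct the deformations in Section 2. The
construction is a variant of a device of Riedtmann (\cite{Ri}), and its simplest
case is a ray family in the spirit of Casnati, Jelisiejew and Notari
(\cite{CJN}). In Section 3 we count homomorphisms to and from modules that live in
two degrees. The main results are proved in Section 4 for three variables, and in
Section 5 for any number of variables. The last section contains two complements.
We extend the result to Quot schemes, and we lower the length of the shortest
known non-smoothable Gorenstein subschemes of $\Aff^4$ from $140$ to $138$.

\section{Very compressed ideals}

In this section we describe the very compressed locus and say what has to be
checked in order to see that it is not a component.

\subsection{Notation} We work over an algebraically closed field $\kk$. Let
$n\ge3$, let $S=\kk[x_1,\dots,x_n]$ have its standard grading, and put
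$\m=(x_1,\dots,x_n)$ and $r_i=\dim S_i$. For graded modules $M$ and $N$ we let
$\Hom(M,N)_e$ denote the space of $S$-linear maps that raise degrees by $e$, and
similarly for $\Ext^1$. An integer $d>n+1$ can be written uniquely as
$$d=r_0+\dots+r_{k-1}+c\qquad\text{with } 0<c\le r_k .$$
Then $k\ge2$, and we put $h=r_k-c$. The letters $k$, $c$ and $h$ keep this meaning
throughout.

\subsection{The very compressed locus}\label{locus} An ideal $I$ of colength $d$
with $\m^{k+1}\subseteq I\subseteq\m^k$ is of the form $I=U+\m^{k+1}$ for a unique
subspace $U\subseteq S_k$ of dimension $h$. In particular it is homogeneous. These
ideals are parametrised by the Grassmannian $G=\Gr(h,S_k)$. We always write
$A=S/I$, so that
$$A_{k-1}=S_{k-1},\qquad A_k=S_k/U,\qquad A_{k+1}=0 .$$
The locus $V_{n,d}\subseteq\Hilb^d(\Aff^n)$ consists of the translates of the
points of $G$. It is irreducible of dimension $ch+n$. It is also closed, being the
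intersection of $\Hilb^d(\Aff^n)$ with the image in $\Hilb^d(\PP^n)$ of a
Grassmann bundle over $\PP^n$. Note that $V_{n,d}$ is not contained in the
smoothable component when
\begin{equation}\label{large}
ch+n>nd .
\end{equation}

\begin{lem}\label{criterion}
Assume that for general $I\in G$ there is a morphism $\Aff^1\to\Hilb^d(\Aff^n)$
that takes $0$ to $I$ and whose image is not contained in $V_{n,d}$. Then
$V_{n,d}$ is not an irreducible component.
\end{lem}

\begin{proof}
Suppose that it is, and let $\Omega$ be the complement of the union of the other
components. This is a non-empty open subset of the Hilbert scheme contained in
$V_{n,d}$. It is stable under translations, hence contains a general $I\in G$. The
morphism attached to such an $I$ takes a dense open subset of $\Aff^1$ into
$\Omega$. As $V_{n,d}$ is closed it contains the whole image, which is a
contradiction.
\end{proof}

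\section{Deformations from a pair of homomorphisms}

In this section we fix $I\in G$ and integrate certain tangent vectors $I\to A$
that are given as the composite of two maps.

\subsection{The obstruction}\label{obstruction} Let $K$ be a finitely generated
graded $S$-module with $K_i=0$ for $i<k$, and let $\beta\in\Hom(I,K)_0$. Pushing
out the sequence $0\to I\to S\to A\to0$ along $\beta$ gives an exact sequence of
graded modules
\begin{equation}\label{pushout}
0\ra K\overset{\iota}{\ra}E\overset{\pi}{\ra}A\ra0,
\end{equation}
together with a map $\epsilon\colon S\to E$ such that $\pi\epsilon$ is the quotient
map and $\epsilon(g)=\iota\beta(g)$ for $g\in I$. For $\alpha\in\Hom(K,A)_{-1}$ we
let
$$\omega(\alpha,\beta)\in\Ext^1(K,K)_{-1}$$
be the class of the pull-back of (\ref{pushout}) along $\alpha$. This class is
bilinear in $\alpha$ and $\beta$. It vanishes precisely when
$\alpha=\pi\tilde\alpha$ for some $\tilde\alpha\in\Hom(K,E)_{-1}$.

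\begin{defn}
With the notation above, $(K,\alpha,\beta)$ is a \emph{deforming triple} for $I$ if
$\omega(\alpha,\beta)=0$ and the composite $\alpha\beta\colon I\to A$ is non-zero.
\end{defn}

\begin{prop}\label{family}
Let $(K,\alpha,\beta)$ be a deforming triple, let $\tilde\alpha$ be a lifting of
$\alpha$, and let $B$ be the cokernel of
$$\psi=\iota+t\tilde\alpha\colon K[t]\ra E[t].$$
Then $\epsilon$ makes $B$ a quotient of $S[t]$ which is free of rank $d$ over
$\kk[t]$. Its fibre at $t=0$ is $S/I$, and its fibre at $t=1$ is not in $V_{n,d}$.
\end{prop}

\begin{proof}
We give $t$ degree $1$. Then $\psi$ is homogeneous, so $B$ is a graded
$S[t]$-module which is bounded below, and $B/tB=A$. If $te=\psi(\kappa)$ with
$e\in E[t]$ and $\kappa\in K[t]$, then $\kappa$ is divisible by $t$ because $\iota$
is injective. Hence $e$ is in the image of $\psi$, and $t$ is a non-zero-divisor on
$B$. It now follows from the graded Nakayama lemma that $B$ is generated over
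$S[t]$ by $\epsilon(1)$, and that homogeneous liftings of a basis of $A$ form a
basis of $B$ over $\kk[t]$.

Let $S/J$ be the fibre at $t=1$, and suppose that $J\in V_{n,d}$. The module
$S/J=E/(\iota+\tilde\alpha)(K)$ maps onto $A/\alpha(K)$. The latter is non-zero,
since $\alpha(K)$ lives in degrees at least $k-1\ge1$. Thus the support of $S/J$
contains the origin. Consequently $J\in G$, and $J$ is homogeneous.

Let $g\in I$ be homogeneous. Some homogeneous element $g+tg_1+t^2g_2+\cdots$ of
$S[t]$ maps to zero in $B$. Then $g+g_1+g_2+\cdots$ is in $J$, and hence so is its
homogeneous part $g$. The image of $g$ in $B$ is therefore homogeneous and
divisible by $t-1$. As $B$ is a graded free $\kk[t]$-module, this image is zero. So
we can write
$$\iota\beta(g)=\epsilon(g)=\psi(\kappa_0+\kappa_1t+\cdots)$$
with $\kappa_i\in K$. The constant term gives $\kappa_0=\beta(g)$, and the
coefficient of $t$ gives $\tilde\alpha(\kappa_0)+\iota(\kappa_1)=0$. Applying $\pi$
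we obtain $\alpha\beta(g)=0$. This holds for all homogeneous $g\in I$, contrary to
the assumption that $\alpha\beta\ne0$.
\end{proof}

\begin{cor}\label{triples}
If the general $I\in G$ has a deforming triple, then $V_{n,d}$ is not an
irreducible component of $\Hilb^d(\Aff^n)$.
\end{cor}

\begin{proof}
This follows from the proposition and Lemma (\ref{criterion}).
\end{proof}

\begin{rem}
Taking cokernels along a pencil of maps is how Riedtmann (\cite{Ri}) constructs
degenerations of modules. Here the degenerate fibre is given, and the task is to
find the pencil.
\end{rem}

\section{Modules in two degrees}

With one exception, the modules $K$ that we use are concentrated in degrees $k$ and
$k+1$. For these the three spaces occurring in (\ref{obstruction}) can be estimated
by linear algebra.

\subsection{Kronecker modules} A \emph{Kronecker module of type} $(p,q)$ is a
graded $S$-module $K=K_k\oplus K_{k+1}$ with $\dim K_k=p$ and $\dim K_{k+1}=q$. Its
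module structure is an arbitrary linear map $S_1\otimes K_k\to K_{k+1}$. We put
\begin{equation}\label{ab}
\begin{aligned}
a(p,q)&=p\,r_{k-1}+(q-np)\,c,\\
b(p,q)&=q\,r_{k+1}+(p-nq)\,h .
\end{aligned}
\end{equation}

\begin{lem}\label{counts}
For every $I\in G$ and every Kronecker module $K$ of type $(p,q)$ we have
\begin{gather*}
\dim\Hom(K,A)_{-1}\ge a(p,q),\qquad \dim\Hom(I,K)_0\ge b(p,q),\\
\dim\Ext^1(K,K)_{-1}\le n(p^2+q^2).
\end{gather*}
\end{lem}

\begin{proof}
Since $A_{k+1}=0$, an element of $\Hom(K,A)_{-1}$ is a pair of linear maps
$K_k\to S_{k-1}$ and $K_{k+1}\to A_k$ such that the two induced maps
$S_1\otimes K_k\to A_k$ agree. This imposes $npc$ linear conditions on
$pr_{k-1}+qc$ unknowns. Likewise an element of $\Hom(I,K)_0$ is a pair of linear
maps $U\to K_k$ and $S_{k+1}\to K_{k+1}$ such that the two induced maps
$S_1\otimes U\to K_{k+1}$ agree. This imposes $nqh$ conditions on $ph+qr_{k+1}$
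unknowns. Finally, an extension representing a class in $\Ext^1(K,K)_{-1}$ splits
as a graded vector space. It is then determined by linear maps
$S_1\otimes K_i\to K_i$ for $i=k$ and $i=k+1$.
\end{proof}

\begin{lem}\label{onto}
Let $I\in G$, and let $\beta\in\Hom(I,K)_0$ be a surjection onto a Kronecker module
$K$ with $\dim\Hom(K,A)_{-1}>\dim\Ext^1(K,K)_{-1}$. Then $I$ has a deforming
triple.
\end{lem}

\begin{proof}
The linear map $\alpha\mapsto\omega(\alpha,\beta)$ vanishes on some $\alpha\ne0$,
and $\alpha\beta\ne0$ because $\beta$ is surjective.
\end{proof}

\begin{cor}\label{generator}
If $c>n$ and $S_1U\ne S_{k+1}$, then $I$ has a deforming triple.
\end{cor}

\begin{proof}
A non-zero linear form on $S_{k+1}/S_1U$ gives a surjection from $I$ onto the
Kronecker module of type $(0,1)$. We have $a(0,1)=c>n$, so Lemmas (\ref{counts})
and (\ref{onto}) apply.
\end{proof}

\section{Three variables}

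In this section $n=3$, the variables are called $x$, $y$ and $z$, and $k\ge7$. We
write
$$r=r_{k-1}=\tbinom{k+1}{2}\qquad\text{and}\qquad j=2c-r .$$
Then $r_k=r+k+1$, $r_{k+1}=r+2k+3$ and $h=c-j+k+1$. We first treat the case
$j\le1$, in which a point can be split off along a line, and then the case where
$j$ is large.

\subsection{Rays} A \emph{ray} for $I\in G$ is a pair $(L,f)$, where
$L\subset S_1$ is a subspace of dimension $2$ and $f\in S_{k-1}$ is a non-zero form
with $Lf\subseteq U$. The linear forms in $L$ cut out a line through the origin.

\begin{lem}\label{rays}
If $j\ge2$, then the general $I\in G$ has no ray. If $j\le1$, then the general
$I\in G$ has a ray $(L,f)$ such that neither $f$ nor $U$ vanishes identically on
the line cut out by $L$.
\end{lem}

\begin{proof}
There are no rays when $h<2$, and in that case $j\ge2$. So assume $h\ge2$, and put
$P=\Gr(2,S_1)\times\PP(S_{k-1})=\PP^2\times\PP^{r-1}$. The variety $T$ of triples
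$(L,[f],U)$ with $Lf\subseteq U$ is a Grassmann bundle over $P$. It is thus
irreducible of dimension
$$(r+1)+c(h-2)=\dim G+1-j .$$
This proves the first assertion.

Let $j\le1$. For fixed $U$, the rays are the zeros on $P$ of a section of the
bundle $(\mathcal{L}^\vee\boxtimes\OO(1))^{\oplus c}$, where $\mathcal{L}$ is the
tautological bundle on $\Gr(2,S_1)$. If $\xi$ and $\eta$ are the hyperplane classes
of the two factors, the top Chern class of this bundle is
$(\xi^2+\xi\eta+\eta^2)^c$. It contains $\xi^2\eta^{2c-2}$ with a positive
coefficient, and $2c-2\le r-1$. So the class is non-zero, the section has a zero,
and $T\to G$ is surjective. The two non-vanishing conditions define an open subset
of $T$. Since $h\ge3$ this subset is non-empty: take $L=\langle x,y\rangle$,
$f=z^{k-1}$, and any $U$ containing $S_1f$. It is therefore dense in $T$ and
dominates $G$.
\end{proof}

\begin{prop}\label{cleave}
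If $j\le1$, then the general $I\in G$ has a deforming triple. The non-zero fibres
of the resulting family are disjoint unions of a reduced point and a scheme of
length $d-1$.
\end{prop}

\begin{proof}
Take a ray as in the lemma. We may choose coordinates so that
$L=\langle x,y\rangle$, and we may assume that $f\equiv z^{k-1}$ and $u\equiv z^k$
modulo $(x,y)$, for some $u\in U$. Let $K=z^k\kk[z]\subset S/(x,y)$, and let
$\beta\colon I\to K$ be reduction modulo $(x,y)$. As $\beta$ is surjective we have
$E=S/(I\cap(x,y))$. The class of $f$ in $E$ is annihilated by $x$ and $y$, so there
is a map $\tilde\alpha\in\Hom(K,E)_{-1}$ taking $z^k$ to $f$. With
$\alpha=\pi\tilde\alpha$ we get $\alpha\beta(u)=f$, which is non-zero in $A$. Thus
$(K,\alpha,\beta)$ is a deforming triple.

The family of Proposition (\ref{family}) is defined by the ideal
\begin{equation}\label{explicit}
\bigl(I\cap(x,y)\bigr)+(u+tf).
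\end{equation}
Away from the origin this ideal coincides with $(x,y,z^k+tz^{k-1})$, which for
$t\ne0$ defines there the reduced point $(0,0,-t)$.
\end{proof}

\subsection{The modules $K^{(p)}$} For $p\ge1$ let $K^{(p)}$ be the module
$(y,z)^{p-1}/(y,z)^{p+1}$ over $\kk[y,z]$. We let $x$ act as zero, and we shift the
grading so that the generators have degree $k$. This is a Kronecker module of type
$(p,p+1)$. Writing $a_p=a(p,p+1)$ and $b_p=b(p,p+1)$, we get from (\ref{ab}) that
\begin{equation}\label{apbp}
a_p=c-pj,\qquad a_p+b_p=2j+p-k .
\end{equation}

\begin{lem}\label{ext}
We have $\dim\Ext^1(K^{(p)},K^{(p)})_{-1}\le3p^2+2p+2$.
\end{lem}

\begin{proof}
The module is generated by $m_i=y^{p-i}z^{i-1}$ for $i=1,\dots,p$. Its module $R$ of
relations is generated by the $2p-1$ relations $xm_i$ and $zm_i-ym_{i+1}$ of degree
$k+1$, together with $p+2$ relations of degree $k+2$, one for each monomial of
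degree $p+1$ in $y$ and $z$. The space in question is a quotient of
$\Hom(R,K^{(p)})_{-1}$, which has dimension at most $(2p-1)p+(p+2)(p+1)$.
\end{proof}

\begin{lem}\label{nonzero}
Assume that $j\ge2$ and that $I\in G$ has no ray. Put $K=K^{(p)}$, and assume that
there are non-zero maps $\alpha\in\Hom(K,A)_{-1}$ and $\beta\in\Hom(I,K)_0$ with
$\omega(\alpha,\beta)=0$. Then $I$ has a deforming triple.
\end{lem}

\begin{proof}
Since $c\ge15$ we may assume, by Corollary (\ref{generator}), that $S_1U=S_{k+1}$.
Then $I$ is generated by $U$, so $\beta$ is non-zero on $U$. It therefore suffices
to show that $\alpha$ is injective on $K_k$.

Let $N\subseteq K_k$ be the kernel, and suppose that $s=\dim N>0$. As $K_k$
generates $K$, the image $W=\alpha(K_k)\subseteq S_{k-1}$ is non-zero, of dimension
$p-s$. Since $N$ is a space of binary forms we have $\dim(yN+zN)\ge s+1$. Hence
$Q=\alpha(K_{k+1})\subseteq S_k/U$ has dimension at most $p-s$. Multiplication by
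$y$ and by $z$ gives two linear maps $W\to Q$. As $\dim Q\le\dim W$, multiplication
by some non-zero $\ell\in\langle y,z\rangle$ kills a non-zero $f\in W$. We also have
$xf\in U$, because $x$ acts as zero on $K$. So $(\langle x,\ell\rangle,f)$ is a
ray, which was excluded.
\end{proof}

\begin{prop}\label{numerical}
Assume that $j\ge2$, and that for some $p\ge1$ we have
$$a_p\ge1,\qquad b_p\ge1,\qquad a_p+b_p\ge3p^2+2p+4 .$$
Then the general $I\in G$ has a deforming triple.
\end{prop}

\begin{proof}
Put $K=K^{(p)}$. By Lemma (\ref{counts}) the product of projective spaces
$$\PP\bigl(\Hom(K,A)_{-1}\bigr)\times\PP\bigl(\Hom(I,K)_0\bigr)$$
is non-empty and has dimension at least $3p^2+2p+2$. By Lemma (\ref{ext}) the
condition $\omega(\alpha,\beta)=0$ is given by at most that many equations of
bidegree $(1,1)$. As $\OO(1,1)$ is ample, they have a common zero. The result now
follows from Lemmas (\ref{rays}) and (\ref{nonzero}).
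\end{proof}

\begin{thm}\label{three}
Let $d=\binom{k+2}{3}+c$ with $k\ge7$ and $0<c\le\binom{k+2}{2}$. If $V_{3,d}$ is an
irreducible component of $\Hilb^d(\Aff^3)$, then
$$2\le 2c-\tbinom{k+1}{2}<k^{4/3}.$$
\end{thm}

\begin{proof}
By Corollary (\ref{triples}) and Proposition (\ref{cleave}) it suffices to find a
deforming triple for the general $I$ when $j\ge k^{4/3}$. If $c\ge r$, then
$3h\le3(k+1)<r_{k+1}$, so that $S_1U\ne S_{k+1}$ and Corollary (\ref{generator})
applies.

If $c<r$, then $j<c$, and $p=\lfloor(c-1)/j\rfloor$ is positive. By (\ref{apbp}) we
have $1\le a_p\le j$ and $b_p\ge j+p-k\ge1$. Since $k\ge7$ we have
$$p<\frac cj=\frac12+\frac{k(k+1)}{4j}\le\frac12+\frac27\,k^{2/3}
\le\frac12\,k^{2/3}.$$
Hence $3p^2+p\le4p^2\le k^{4/3}\le j$. We also have $k+4\le k^{4/3}\le j$. Adding
these two inequalities gives
$$a_p+b_p=2j+p-k\ge3p^2+2p+4,$$
and Proposition (\ref{numerical}) applies.
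\end{proof}

\begin{cor}\label{density}
For all but $O(D^{7/9})$ of the lengths $d\le D$, the locus $V_{3,d}$ is neither
contained in the smoothable component nor an irreducible component.
\end{cor}

\begin{proof}
We have $3d\le3\binom{k+3}{3}=(k+3)r_k$. If $c$ and $h$ are both at least $2(k+3)$,
then $ch\ge(k+3)r_k$, and (\ref{large}) holds. Together with the theorem this leaves
at most $k^{4/3}+4(k+3)$ values of $c$ for each $k\ge7$. As $k\le(6D)^{1/3}$, their
total number is $O(D^{7/9})$.
\end{proof}

\begin{cor}\label{small}
For $d\in\{96,97,98,102,103,104,105\}$ the locus $V_{3,d}$ is neither contained in
the smoothable component nor an irreducible component.
\end{cor}

\begin{proof}
Here $k=7$, $r=28$, $r_7=36$, $r_8=45$ and $c=d-84$. Inequality (\ref{large}) reads
$c(33-c)>249$, and it holds for $12\le c\le21$. For $d=96,97,98$ we have
$j=-4,-2,0$, so the theorem applies. For $d=103,104,105$ the pair $(a_1,b_1)$ is
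$(9,5)$, $(8,10)$ and $(7,15)$ respectively, so Proposition (\ref{numerical})
applies.

For $d=102$ we have $c=h=18$, $j=8$, $a_1=10$ and $b_1=0$. In this case we vary the
linear form $x$. Let $\mathcal{Q}$ be the quotient bundle on $\PP(S_1)$ with fibre
$S_1/\langle x\rangle$ at $[x]$. The spaces $\Hom(I,K^{(1)})_0$ are the kernels on
the fibres of a map of bundles
$$(U^\vee\otimes\OO)\oplus(S_8^\vee\otimes\mathcal{Q})\ra
(S_1\otimes U)^\vee\otimes\mathcal{Q}.$$
Both bundles have rank $108$, and their degrees are $45$ and $54$. The determinant
is thus a section of $\OO(9)$, and it vanishes at some point $[x]$. For that choice
of $x$ there is a non-zero $\beta$. As $a_1>7$, Lemma (\ref{ext}) gives a non-zero
$\alpha$ with $\omega(\alpha,\beta)=0$. We conclude by Lemmas (\ref{rays}) and
(\ref{nonzero}) and Corollary (\ref{triples}).
\end{proof}

\begin{rem}
For $d=96$ the deformation is easily written down. There are $28$ independent
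sextics, and the requirement $xf,yf\in U$ imposes only $24$ linear conditions on a
sextic $f$. For general $U$ and a general solution $f$, the family
(\ref{explicit}) splits off a point.
\end{rem}

\section{Any number of variables}

We now fix an arbitrary $n\ge3$ and let $k$ grow. The modules $K^{(p)}$ are replaced
by general Kronecker modules. The property of these that we need is a special case
of results of Schofield (\cite{Sc}), and we include the short proof.

\begin{lem}\label{stable}
Let $p$ and $q$ be positive integers with $p^2+q^2<npq$. There is a Kronecker module
of type $(p,q)$ such that the type $(p',q')$ of every graded submodule satisfies
$q'p\ge p'q$.
\end{lem}

\begin{proof}
The module structures on $\kk^p\oplus\kk^q$ form an affine space of dimension $npq$.
The pairs consisting of a module structure and a submodule of type $(p',q')$ form a
vector bundle over a product of two Grassmannians. Putting $u=p'/p$ and $v=q'/q$, the
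dimension of this variety is
$$npq+p^2u(1-u)+q^2v(1-v)-npq\,u(1-v).$$
If $v<u$, this is at most $npq+(p^2+q^2-npq)u(1-v)$, which is less than $npq$. So a
general module has no submodule of such a type.
\end{proof}

\begin{thm}\label{general}
Let $n\ge3$, and let $\Theta\subset(0,1)$ be a compact set such that
$$(n+1)\,\theta(1-\theta)<1\qquad\text{for all }\theta\in\Theta .$$
If $k$ is sufficiently large and $c/r_k\in\Theta$, then $V_{n,d}$ is neither
contained in the smoothable component nor an irreducible component. In particular
the lengths $d$ for which this happens have lower density at least
$1-\sqrt{(n-3)/(n+1)}$.
\end{thm}

\begin{proof}
By compactness it is enough to fix $\theta\in\Theta$ and to treat the case where $k$
is large and $c/r_k$ is close to $\theta$. Then $ch$ has order of magnitude
$k^{2n-2}$ while $d=O(k^n)$, so (\ref{large}) holds.

We claim that there is a rational number $\tau$ with $1/(n-1)<\tau<n-1$ and
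\begin{equation}\label{slope}
1+(\tau-n)\theta>0,\qquad \tau+(1-n\tau)(1-\theta)>0 .
\end{equation}
The first inequality says that $\tau>\tau_-$, where $\tau_-=n-1/\theta<n-1$. The
second holds for all $\tau>0$ if $n(1-\theta)\le1$. Otherwise it says that
$\tau<\tau_+$, where
$$\tau_+=\Bigl(n-\frac1{1-\theta}\Bigr)^{-1}>\frac1{n-1}.$$
In that case $\tau_-<\tau_+$ is equivalent to $(n^2-1)\theta(1-\theta)<n-1$, which is
our hypothesis. This proves the claim.

Write $\tau=q/p$ with $p$ and $q$ positive integers. Then $p^2+q^2<npq$, and we take
$K$ as in Lemma (\ref{stable}). As $k\to\infty$ and $c/r_k\to\theta$, the ratios
$r_{k\pm1}/r_k$ tend to $1$, and hence
$$\frac{b(p,q)}{r_k}\ra p\bigl(\tau+(1-n\tau)(1-\theta)\bigr),\qquad
\frac{a(p',q')}{r_k}\ra p'+(q'-np')\theta .$$
By (\ref{slope}) the first limit is positive, and so is the second for each of the
finitely many types $(p',q')$ of non-zero submodules of $K$. Thus, for $k$ large and
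$c/r_k$ close to $\theta$, we have $b(p,q)>0$ and $a(p',q')>n(p^2+q^2)$ for all these
types.

Now let $I\in G$ be arbitrary. By Lemma (\ref{counts}) there is a non-zero
$\beta\in\Hom(I,K)_0$, and its image satisfies the hypothesis of Lemma (\ref{onto}).
So $I$ has a deforming triple, and Corollary (\ref{triples}) shows that $V_{n,d}$ is
not a component.

For the last assertion, note that the set of $\theta\in(0,1)$ with
$(n+1)\theta(1-\theta)<1$ has measure $1-\sqrt{(n-3)/(n+1)}$. It is exhausted by
compact sets $\Theta$ that are unions of two intervals, and the lengths belonging to
a given $k$ form a block of $r_k=o(d)$ consecutive integers.
\end{proof}

\section{Modules and Gorenstein algebras}

We close with two related problems from \cite{Je}.

\subsection{Quot schemes} Fix $\rho\ge1$ and put $F=S^\rho$. Write
$d=\rho(r_0+\dots+r_{k-1})+c$ with $0<c\le\rho r_k$. In the Quot scheme of length $d$
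quotients of $F$, let $V^\rho_{n,d}$ be the locus of translates of the quotients
$F/N$ with $\m^{k+1}F\subseteq N\subseteq\m^kF$. The place of the smoothable
component is taken by the principal component, which has dimension $d(n+\rho-1)$
(cf.\ \cite[\S2.1]{Je}). In \cite[Problem XVII]{Je} it is asked whether
$V^\rho_{n,d}$ in most cases either lies in the principal component or is a
component.

\begin{prop}
Let $\Theta$ be as in Theorem (\ref{general}). If $k$ is sufficiently large and
$c/(\rho r_k)\in\Theta$, then $V^\rho_{n,d}$ is neither contained in the principal
component nor an irreducible component. For $n=3$, and any $\rho$, this is the case
for a set of lengths of density one.
\end{prop}

\begin{proof}
Sections 1 to 3 hold with $F$ and $N$ in place of $S$ and $I$, and with $\rho r_i$ in
place of $r_i$. The only change is that the module $B$ of Proposition (\ref{family})
is generated by $\epsilon(F)$, and hence is a quotient of $F[t]$. The dimension of
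$V^\rho_{n,d}$ has order of magnitude $k^{2n-2}$, while $d(n+\rho-1)=O(k^n)$. The
proof of Theorem (\ref{general}) therefore applies as it stands.
\end{proof}

\subsection{Gorenstein algebras in four variables} Let $n=4$. The compressed
Gorenstein algebras of socle degree $9$ have length $140$, and there are too many of
them to be smoothable (\cite{Ia84}, \cite[\S6]{BB}). This is the best upper bound
recorded in \cite[Problem VI]{Je} for the least length at which the Gorenstein locus
is reducible. In Proposition (\ref{cleave}) we left the very compressed locus by
admitting one equation of lower order. The same modification improves this bound.

\begin{prop}
For every $d\ge138$ the Gorenstein locus of $\Hilb^d(\Aff^4)$ has dimension at least
$4d+6$, and is therefore reducible.
\end{prop}

\begin{proof}
Let $M$ be the dual of $S/\m^{10}$, which has dimension $715$. For non-zero
$\lambda\in M$ put $\Ann\lambda=\{g\in S\mid\lambda(gS)=0\}$. Then $S/\Ann\lambda$ is
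a local Gorenstein algebra, and its length is the rank of the bilinear form
$(g,g')\mapsto\lambda(gg')$.

Let $Y\subseteq M$ be the closed set of those $\lambda$ for which there is a non-zero
$f\in S_4$ with $\lambda(fS_5)=0$ and $\lambda(f^2)=0$. For such a $\lambda$ the
subspace $\kk f+\m^5$ of $S$ is totally isotropic. It has codimension $69$, so the
rank of the form is at most $138$.

Restriction maps $Y$ onto the set of those elements of $S_9^\vee$ for which the
induced map $S_4\to S_5^\vee$ is not injective. The spaces $S_4$, $S_5$ and $S_9$
have dimensions $35$, $56$ and $220$. So this non-empty determinantal set has
dimension at least $220-22=198$. Every fibre of $Y$ over it contains an affine space
of dimension $715-220-1=494$. Hence $\dim Y\ge692$.

Choose a locally closed subvariety of $Y$ of dimension at least $692$ on which the
rank is constant, say equal to $e\le138$. On it, $\lambda\mapsto\Ann\lambda$ is a
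morphism to $\Hilb^e(\Aff^4)$. The fibre over an ideal $J$ lies in $(S/J)^\vee$, and
so has dimension at most $e$. Moving the support we obtain a locus of Gorenstein
schemes of dimension at least $696-e\ge4e+6$. Adding $d-e$ reduced points gives the
result.
\end{proof}

\end{document}
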